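\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that bipartite Kneser graphs are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bipartite Kneser graph $H(n,k)$, where $k\geq 1$ and $n\geq 2k+1$, is the inclusion graph between the subsets of size $k$ and those of size $n-k$ of an $n$-element set. M\"utze and Su proved that it has a Hamilton cycle, by an induction through the levels of the hypercube that starts from the middle levels theorem. We give a short proof without this induction. Parenthesis matching splits $H(n,k)$ into copies of middle layer graphs, and a single local rule splices their Hamilton cycles together. The proof is self-contained. It includes the case $n=2k+1$, for which we follow M\"utze's construction.
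\end{abstract}

\maketitle

\section{Introduction}

A Hamilton cycle of a graph is a cycle through all of its vertices. Symmetry is expected to force such a cycle: a conjecture that goes back to Lov\'asz~\cite{Lov70} says that only five connected vertex-transitive graphs fail to have one. Even for concrete families, confirming this has often taken decades, and it is natural to look for proofs that can be checked in one sitting.

\subsection{Hamilton cycles in bipartite Kneser graphs}

Let $k\geq 1$ and $n\geq 2k+1$. The \emph{bipartite Kneser graph} $H(n,k)$ has two kinds of vertices. Its \emph{lower vertices} are the $k$-element subsets of $\{1,\ldots,n\}$, and its \emph{upper vertices} are the $(n-k)$-element subsets. A lower vertex is adjacent to the upper vertices that contain it. Simpson~\cite{Sim91} and Roth (see~\cite{Hur94}) conjectured that all these graphs are Hamiltonian. For the \emph{middle layer graph} $H(2k+1,k)$ this is the older middle levels conjecture of Havel~\cite{Hav83} and of Buck and Wiedemann~\cite{BW84}.

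\subsection{Known results}

The dense cases were settled first, with Chen~\cite{Che03} reaching the range $n\geq 2.62k+1$. The sparsest case is due to M\"utze.

\begin{theorem}[\cite{Mut16}]
\label{thm:middle}
The graph $H(2k+1,k)$ is Hamiltonian for every $k\geq 1$.
\end{theorem}

Gregor, M\"utze and Nummenpalo~\cite{GMN18} shortened the proof, and M\"utze~\cite{Mut24} later condensed it to about two pages. His argument starts from the union of two perfect matchings of Kierstead and Trotter~\cite{KT88}, and joins the resulting cycles along 6-cycles.

M\"utze and Su~\cite{MS17} derived the whole conjecture from Theorem~\ref{thm:middle}, refining an induction of Havel~\cite{Hav83}. They construct a cycle in levels $k$ and $k+1$ of the hypercube, together with $\binom{n}{k}$ disjoint monotone paths from this cycle to level $n-k$. The induction carries three further conditions on prescribed and forbidden subpaths, has a second family of base cases at $k=1$, and reroutes the paths in every step. To our knowledge, \cite{Mut24} followed by~\cite{MS17} is the simplest proof of the conjecture so far; see the survey~\cite{Mut23}. The much longer work of Merino, M\"utze and Namrata~\cite{MMN25} on Kneser graphs gives another proof when $\binom{n}{k}$ is odd.

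\subsection{Parenthesis matching in the hypercube}
\label{sec:matching}

Our main tool is the parenthesis matching of Greene and Kleitman~\cite{GK76}, in the cyclic form that is also used in~\cite{MMN25}. We identify sets with their characteristic bitstrings, and we read 1 as an opening and 0 as a closing parenthesis. A \emph{Dyck word} is a well-formed string of parentheses, possibly empty. Every nonempty Dyck word can be written uniquely as $1u0v$ with Dyck words $u$ and $v$.

View a bitstring cyclically, and repeatedly match a 1 with a 0 that directly follows it, ignoring all bits matched earlier. Two pairs that are available at the same time never overlap, so the outcome does not depend on the order of the steps. The bits that remain unmatched are called \emph{free}, and they are all equal. Hence a string $x$ with $d\geq 1$ more 0s than 1s is a cyclic shift of
\[
u_1\,0\,u_2\,0\cdots u_d\,0
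\]
with Dyck words $u_1,\ldots,u_d$, and in any such representation the displayed 0s are the free bits. We write $x^+$ for the string obtained from $x$ by flipping its free bits.

A string with $d$ more 1s than 0s is likewise a cyclic shift of $u_1\,1\cdots u_d\,1$, and the displayed 1s are its free bits. Taking $d=n-2k$, we see that $x\mapsto x^+$ is a bijection from the lower to the upper vertices of $H(n,k)$. It commutes with cyclic shifts, and $(x,x^+)$ is always an edge.

\section{Our results}

We give a short and self-contained proof of the theorem of M\"utze and Su.

\begin{theorem}[\cite{MS17}]
\label{thm:main}
The graph $H(n,k)$ is Hamiltonian for all $k\geq 1$ and $n\geq 2k+1$.
\end{theorem}

The new ingredient is the passage from $n=2k+1$ to arbitrary $n$. We group the lower vertices by a prefix, much as one would by unrolling the recursion in~\cite{Hav83,MS17}. The map $x\mapsto x^+$ then distributes the upper vertices among the groups, and each group turns out to carry a copy of a middle layer graph. The Hamilton cycles of these copies are joined by one rule, a variant of the familiar gluing along 4-cycles (see e.g.~\cite{MMN25}). There is no induction on $n$, and the system of monotone paths and its side conditions disappear. We do not aim to recover the other consequences that this system has in~\cite{MS17}, such as long cycles in Kneser graphs.

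None of the Hamiltonicity results quoted above is assumed. In particular, we prove Theorem~\ref{thm:middle}, in a form that prescribes certain edges (Lemma~\ref{lem:middle}). The cycle factor and the switches in that proof are M\"utze's~\cite{Mut24}. We only keep track of the edges that survive, and we phrase the connectivity argument with words instead of trees.

\section{Key lemma and proof of the theorem}

Fix $k\geq 1$ and $n\geq 2k+1$, and put $d:=n-2k$. The \emph{head} of a lower vertex is its shortest prefix with $d-1$ more 0s than 1s. So the heads are the strings
\[
p=u_1\,0\,u_2\,0\cdots u_{d-1}\,0,
\]
with Dyck words $u_i$, that contain at most $k$ many 1s. For $d=1$ the only head is the empty string. If $p$ has $k-j$ many 1s, then the lower vertices with head $p$ are the concatenations $pw$, where $w$ is any string of length $2j+1$ with $j$ many 1s. We define the \emph{block}
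\[
V(p):=\{x,\,x^+\mid x\text{ is a lower vertex with head }p\}.
\]
As $x\mapsto x^+$ is a bijection, the blocks partition the vertex set of $H(n,k)$. If $j=0$, then $V(p)$ consists of the two ends of the edge $(p0,(p0)^+)$. All other blocks are covered by the following lemma, which is proved in Section~\ref{sec:lemma}.

\begin{lemma}
\label{lem:key}
Let $p$ be a head with fewer than $k$ many 1s. Then $H(n,k)$ has a cycle $C(p)$ with vertex set $V(p)$ that contains the edge $(x,x^+)$ for every lower vertex $x\in V(p)$ whose last bit is~0.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with the cycle $C(0^{d-1})$ and splice all other blocks into it.

\smallskip
\emph{Sockets.}
Let $S$ be the set of all strings of length $n$ of the form
\[
s=v_1\,0\,v_2\,0\cdots v_{d+2}\,0
\]
with Dyck words $v_i$. For $1\leq i\leq d+1$, let $s_i$ be the lower vertex obtained by turning the $i$th displayed 0 of $s$ into a 1. This 1 is matched to the next displayed 0, and the other $d$ displayed 0s are free. Thus $s_i^+$ arises from $s$ by turning all displayed 0s except the $(i+1)$st into 1s. Consequently,
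\begin{equation}
\label{eq:adj}
s_h^+\text{ is adjacent to }s_i\text{ whenever }i\neq h+1.
\end{equation}
We call $s_{d+1}$ the \emph{socket} of $s$, and we denote its head by $q(s)$. The last bit of the socket is a matched~0, and flipping its partner gives back $s$. So different strings in $S$ have different sockets.

\smallskip
\emph{Assigning blocks to sockets.}
Let $p=u_1\,0\cdots u_{d-1}\,0$ be a head other than $0^{d-1}$, with $k-j$ many 1s. Put $x(p):=p\,1^j0^j\,0$, a lower vertex whose last bit is a free 0. There is a path $P(p)$ from $x(p)$ to $x(p)^+$ with vertex set $V(p)$. For $j=0$ it is a single edge, and for $j\geq 1$ it is the cycle $C(p)$ minus the edge $(x(p),x(p)^+)$.

Let $u_i=1u0v$ be the first nonempty Dyck word among $u_1,\ldots,u_{d-1}$. Flipping the first 1 of $x(p)$ replaces $u_i\,0$ by $0\,u\,0\,v\,0$. It therefore yields a string $s\in S$ such that
\[
x(p)=s_i\quad\text{and}\quad i\leq d-1.
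\]
We \emph{assign} $p$ to this string $s$. The flip turns $p$ into the prefix of $s$ that ends at the $(d+1)$st displayed~0, while $q(s)$ ends at the $(d-1)$st. Hence $q(s)$ has fewer 1s than $p$.

\smallskip
\emph{Splicing.}
Go through the strings $s\in S$ to which some head is assigned, in nondecreasing order of the number of 1s in $q(s)$. When we reach $s$, the block of $q:=q(s)$ already lies on the current cycle. Indeed, either $q=0^{d-1}$, or $q$ is assigned to a string $s'$ for which $q(s')$ has fewer 1s than $q$. Moreover, the current cycle contains the edge $(s_{d+1},s_{d+1}^+)$. This edge lies on $C(q)$ by Lemma~\ref{lem:key}. It was not deleted in forming $P(q)$, as the last bit is matched in $s_{d+1}$ and free in $x(q)$. The earlier splicing steps have only removed the corresponding edges at other sockets.

The paths $P(p)$ of the heads assigned to $s$ start at vertices $s_{i_1},\ldots,s_{i_\ell}$ with $d-1\geq i_1>\cdots>i_\ell$. Replace the edge $(s_{d+1}^+,s_{d+1})$ by
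\[
s_{d+1}^+,\quad s_{i_1},\ldots,s_{i_1}^+,\quad s_{i_2},\ldots,s_{i_2}^+,\quad\ldots,\quad s_{i_\ell},\ldots,s_{i_\ell}^+,\quad s_{d+1},
\]
traversing these paths one after the other. Each connecting step leads from some $s_h^+$ to some $s_i$. We have $i<h$ in all steps but the last, and $i=d+1\geq h+2$ in the last. By~\eqref{eq:adj}, all steps are edges, so we obtain a longer cycle.

Every head other than $0^{d-1}$ is assigned to exactly one string. Hence its block is inserted exactly once, and the final cycle is a Hamilton cycle.
\end{proof}

For example, in $H(5,1)$ the heads are $00$, $0100$ and $1000$, and the last two are assigned to $s=00000$. The edge $(11110,00010)$ of the 6-cycle $C(00)$ is replaced by the path
\[
(11110,\ 01000,\ 11011,\ 10000,\ 10111,\ 00010).
\]

\section{Proof of Lemma~\ref{lem:key}}
\label{sec:lemma}

Lemma~\ref{lem:key} reduces to its special case $d=1$, which reads as follows.

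\begin{lemma}
\label{lem:middle}
For every $j\geq 1$, the graph $H(2j+1,j)$ has a Hamilton cycle that contains the edge $(w,w^+)$ for every lower vertex $w$ whose last bit is~0.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $p$ have $k-j$ many 1s, where $j\geq 1$, and let $w$ be a lower vertex of $H(2j+1,j)$. We claim that the free 0 of $w$ is also free in $pw$. To see this, first match as many bits as possible inside $p$ and inside $w$, without wrapping around. This leaves $0^{d-1}$ from $p$, and $0^{m+1}1^m$ from $w$ for some $m\geq 0$. Both in $w$ and in $pw$, the remaining 1s now wrap around and are matched to the first $m$ remaining 0s. In both cases the last remaining 0 stays free, which proves the claim.

It follows that $w'\subseteq w^+$ implies $pw'\subseteq (pw)^+$ for any two lower vertices $w,w'$ of $H(2j+1,j)$. So the bijection from the vertices of $H(2j+1,j)$ to $V(p)$ given by
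\[
w\mapsto pw,\qquad w^+\mapsto (pw)^+
\]
maps edges to edges. Let $C(p)$ be the image of the cycle from Lemma~\ref{lem:middle}.
\end{proof}

It remains to prove Lemma~\ref{lem:middle}. Following~\cite{Mut24}, we cover the graph by disjoint cycles in part~(a), describe a switch that joins two cycles in part~(b), and show in part~(c) that there are enough switches.

\begin{proof}[Proof of Lemma~\ref{lem:middle}, part (a): the cycle factor]
For a nonempty Dyck word $x=1u0v$ put $r(x):=u1v0$. If the positions of $x$ are placed on a circle and matched bits are joined by chords, then $r$ keeps the chords and starts reading one position later. Hence $r$ permutes the Dyck words of length $2j$, and $r^{2j}$ is the identity on them.

A lower vertex $w$ is determined by the position of its free bit and by the Dyck word $x=1u0v$ that follows this bit cyclically. It is a cyclic shift of $1u0v0$, and we let $g(w)$ be the same cyclic shift of $0u1v0$. In other words, $g$ moves the free bit one position to the right and replaces $x$ by $r(x)$. So $g$ is a permutation of the lower vertices without fixed points. Furthermore, $g(w)^+$ is the same cyclic shift of $1u1v0$, which is adjacent to $w$. The cycles
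\[
\big(w,\ g(w)^+,\ g(w),\ g^2(w)^+,\ g^2(w),\ \ldots\big)
\]
therefore partition the vertex set. Their union $F$ contains all edges $(w,w^+)$.

The free bit returns to the last position after every $2j+1$ applications of $g$. So every cycle of $F$ contains a vertex $x0$ with a Dyck word $x$. The next vertex of this form comes $4j+2$ edges later, and it is $r^{2j+1}(x)0=r(x)0$. For $j=1$ there is only one Dyck word, so $F$ is the desired Hamilton cycle. From now on let $j\geq 2$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:middle}, part (b): the switches]
Let $u$ and $v$ be Dyck words of total length $2j-4$, and put $t:=u1v0$. Following $F$ forward from $110u0v0$ and from $101u0v0$ gives the paths
\begin{align*}
A&:=(110u0v0,\ 110t,\ 010t,\ 011t,\ 001t,\ 101t,\ 100t), &
B&:=(101u0v0,\ 111u0v0).
\end{align*}
The \emph{switch} $(u,v)$ replaces them by the paths
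\begin{align*}
A'&:=(110u0v0,\ 111u0v0), &
B'&:=(101u0v0,\ 101t,\ 001t,\ 011t,\ 010t,\ 110t,\ 100t).
\end{align*}
The new paths cover the same vertices and start at the same vertices, but their last vertices are exchanged. So if $A$ and $B$ lie on two different cycles, the switch joins these into one. The only edge of the form $(w,w^+)$ that it removes is $(100t,101t)$, and here $w$ begins with a 1.

Taken over all pairs $(u,v)$, the paths $A$ and $B$ start at pairwise different vertices of the form $x0$. Each has at most $6<4j+2$ edges, so they are pairwise disjoint by part~(a). Thus no switch affects the paths of another.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:middle}, part (c): connectivity]
Let $G$ be the multigraph whose nodes are the cycles of $F$, with one edge for each switch, joining the cycle that contains $A$ to the cycle that contains $B$. For Dyck words $x$ and $x'$ of length $2j$, write $x\sim x'$ if the cycles through $x0$ and $x'0$ lie in the same component of $G$. We have $x\sim r(x)$ by part~(a), and $110u0v\sim 101u0v$ by the definition of $G$. For every Dyck word $y=1u0v$ of length $2j-2$ this gives
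\[
10y=101u0v\ \sim\ 110u0v\ \sim\ r(110u0v)=10u1v0=10\,r(y).
\]
Now let $a10b$ be a Dyck word of length $2j$, where $a$ and $b$ are arbitrary strings and $a$ has length $m$. Then $ab$ is a Dyck word as well, and the description of $r$ by chords shows that
\[
a10b\ \sim\ r^m(a10b)=10\,r^m(ab)\ \sim\ 10ab.
\]
So any occurrence of $10$ may be moved to the front. Every nonempty Dyck word contains $10$, so a word $(10)^iz$ with a nonempty Dyck word $z$ is equivalent to one that begins with $(10)^{i+1}$. Hence all Dyck words of length $2j$ are equivalent to $(10)^j$, and $G$ is connected.

Perform the switches of a spanning tree of $G$ one at a time. Each of them joins two different cycles, so we end with a Hamilton cycle. By part~(b), it contains $(w,w^+)$ for every lower vertex $w$ whose first bit is 0. Shifting all strings cyclically one position to the left is an automorphism that commutes with $w\mapsto w^+$, and it turns this cycle into the one claimed in the lemma.
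\end{proof}

\end{document}
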